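\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\F}{\mathbb F}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\SDP}{\mathsf{SDP}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\Lap}{\mathsf L}
\newcommand{\Walk}{\mathsf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\polylog}{\operatorname{polylog}}

\title{How Much Expansion Is Needed to Approximate\\ Constraint Satisfaction Problems on High-Dimensional Expanders?}
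\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alev, Jeronimo and Tulsiani [FOCS 2019] showed that MAX $k$-CSP over an alphabet of size $q$ can be approximated within additive error $\eps$ on a two-sided $\gamma$-high-dimensional expander, provided $\gamma\le\eps^{O(1)}(kq)^{-O(k)}$. Their algorithm uses $q^{O(k)}(k/\eps)^{O(1)}$ levels of the sum-of-squares hierarchy.

We remove the exponential dependence on $k$ from both bounds. One-sided expansion $\gamma=O(\eps^2/(k^2q))$ suffices, with $(kq/\eps)^{O(1)}$ levels. For satisfiable instances, $\gamma=O(\eps/(k^2q))$ suffices.

The second bound is optimal for sum-of-squares in all three parameters: a constant factor above it, there is an integrality gap of $\eps$ at $n/\polylog n$ levels. For fixed $q\ge3$ it is optimal for all polynomial-time algorithms unless $\mathsf P=\mathsf{NP}$. The first bound is optimal in all three parameters for propagation rounding. The main step is a low-degree sum-of-squares proof of a log-concavity inequality for the partition function of an expanding complex.
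\end{abstract}

\section{Introduction}

A constraint satisfaction problem of arity two is easy to approximate when its constraint graph is a good spectral expander \cite{BRS11}. Alev, Jeronimo and Tulsiani \cite{AJT19} found the analogue for arity $k$: the problem is easy when the constraints form a high-dimensional expander in the sense of Dinur and Kaufman \cite{DK17}. Their theorem needs the nontrivial eigenvalues of all links to have absolute value
\[
\gamma=O\Big(\frac{\eps^4}{k^{k+8}\,2^{6k}\,q^{2k}}\Big),
\]
and it uses $O(k^5q^{2k}/\eps^4)$ levels of the sum-of-squares (SoS) hierarchy. This raises a quantitative question.
\begin{center}
\emph{At what value of $\gamma$ do $k$-CSPs on high-dimensional expanders become easy?}
\end{center}

\paragraph{High-dimensional expanders and our results.}
The \emph{constraint complex} of an instance is the downward closure of its weighted hypergraph of constraints. It is a \emph{one-sided $\gamma$-HDX} if the graph of every link has second eigenvalue at most $\gamma$. It is a \emph{two-sided} $\gamma$-HDX if, in addition, no link has an eigenvalue below $-\gamma$. Our answer depends on a single quantity,
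\[
\eta:=\gamma k^2q .
\]
Throughout, $k,q\ge2$ and $\gamma>0$. The constants $c,C>0$, and those hidden in $O(\cdot)$, are absolute.

\begin{theorem}\label{thm:main}
Consider an instance of MAX $k$-CSP over $[q]$ whose constraint complex is a one-sided $\gamma$-HDX, with $\eta\le1$. Propagation rounding of $O(\gamma^{-9})$ levels of the SoS hierarchy produces an assignment whose expected value $\ALG$ satisfies
\[
\sqrt{1-\ALG}\le\sqrt{1-\OPT}+C\sqrt\eta .
\]
In particular, $(kq/\eps)^{O(1)}$ levels give $\ALG\ge\OPT-\eps$ whenever $\gamma\le c\,\eps^2/(k^2q)$. If the instance is satisfiable, $\gamma\le c\,\eps/(k^2q)$ is enough.
\end{theorem}

For the last two sentences, note that a $\gamma$-HDX is also a $\gamma'$-HDX for every $\gamma'\ge\gamma$. The constraints are arbitrary, and no regularity or degree assumption is made. The next theorem gives the matching lower bounds.

\begin{theorem}\label{thm:lower}
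Fix $k$, $q$ and a rational $\gamma>0$.
\begin{enumerate}
\item[(a)] Let $q\ge4$ and $\eta\le1$. There are instances on one-sided $\gamma$-HDXs with $n\to\infty$ variables such that $\OPT\le1-c\eta$, while $n/\polylog n$ levels of SoS have value $1$.
\item[(b)] Let $q\ge3$ and $\gamma\le1/k^2$. On two-sided $\gamma$-HDXs, it is NP-hard to distinguish $\OPT=1$ from $\OPT\le1-c\gamma k^2$.
\item[(c)] Let $\eta\le1$ and $t\ge1$. There are an instance on a one-sided $\gamma$-HDX and a solution that is optimal at every level of SoS with the following property. Conditioning on any $t$ variables and then rounding independently gives expected value at most $\OPT-c\sqrt\eta$.
\end{enumerate}
\end{theorem}

Thus the threshold for satisfiable instances is $\Theta(\eps/(k^2q))$ for the SoS hierarchy. For fixed $q\ge3$ it is $\Theta(\eps/k^2)$ for polynomial time, unless $\mathsf P=\mathsf{NP}$. For general instances and a fixed small $\eps$, the SoS threshold is $\Theta(1/(k^2q))$.

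Some questions remain open. We show that the factor $\eps^2$ for general instances is necessary only for this rounding scheme, not for every algorithm. The lower bounds that are sharp in $q$ use one-sided expanders. We have not tried to optimize the number of levels.

\paragraph{Our techniques.}
The analysis in \cite{AJT19} splits a constraint into two parts and treats each part as one variable over an alphabet of size up to $q^k$. This is where the factor $q^{O(k)}$ enters. We instead bound the correlation of a whole constraint at once. It is controlled by the probability that two independent copies of the SoS solution agree on the constraint. That probability is a term in the partition function of the complex, with weights on the vertices. We show that the partition function is log-concave after a change of variables, and we prove the resulting upper bound inside the SoS proof system, in degree $\gamma^{-O(1)}$. The tool is a walk that adds and deletes vertices, whose transition probabilities are \emph{affine} in the weights.

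\paragraph{Other related work.}
The methods of \cite{AJT19} were applied to list decoding in \cite{AJQST20}. Weak regularity gives near-linear time algorithms on splittable instances, first for $k$-XOR \cite{JST21} and then for linear equations and general $k$-CSPs \cite{Jer23}. These are faster than our algorithm where they apply, but for general predicates they need expansion exponentially small in $k$. Anderson, Manohar and Xu \cite{AMX26} round Boolean CSPs on certifiably expanding hypergraphs. Their error scales with the Fourier $\ell_1$-norm of the predicate, which can be $2^{k/2}$. We know of no earlier algorithm for arbitrary predicates that tolerates $\gamma=1/\mathrm{poly}(k)$.

Several of our ingredients are known. The rounding algorithm is from \cite{BRS11}, and Lemma~\ref{lem:global} is the standard entropy argument of \cite{RT12,YZ14,MR17}. The connection between log-concavity and link expansion at $\gamma=0$ is due to Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV19}. Lemma~\ref{lem:bochner} is the Bochner identity of Boudou, Caputo, Dai Pra and Posta \cite{BCDP06}, combined with a spectral condition of the kind used by Chen, Chen, Chen, Yin and Zhang \cite{CCCYZ25}. See \cite{CL26,CW26} for recent uses of this method.

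Concentration on high-dimensional expanders was studied by Dikstein and Hopkins \cite{DH24}. A very recent preprint \cite{Con26} shows that a random face of a one-sided $\gamma$-HDX lies in a set of measure $\mu$ with probability at most $\mu(\mu+(k-1)\gamma)^{k-1}$. Read as an inequality between numbers, Theorem~\ref{thm:sos} below is of the same kind. Our contribution there is its low-degree SoS proof, which is what an algorithm needs.

\section{Preliminaries and Notation}

\subsection{High-Dimensional Expanders}

Let $X$ be a pure simplicial complex with vertex set $V$, and let $X(j)$ be its set of faces of size $j\le k$. Let $\Pi_k$ be a distribution with support $X(k)$. List a face drawn from $\Pi_k$ in random order as $(v_1,\dots,v_k)$, and let $\Pi_j$ be the law of $\{v_1,\dots,v_j\}$. We write $s+v$ and $s-v$ for adding and deleting a vertex. For $s\in X(j)$ and $s+v\in X(j+1)$, put
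\[
\pi_s(v):=\frac{\Pi_{j+1}(s+v)}{(j+1)\,\Pi_j(s)},
\]
and put $\pi_s(v):=0$ for all other $v$. If $j<k$ then $\pi_s$ is a probability distribution. If $j\le k-2$, the \emph{link graph} of $s$ has edge distribution $\pi_s(u)\pi_{s+u}(v)$.

\begin{definition}
$X$ is a one-sided $\gamma$-HDX if the random walk on every link graph has second largest eigenvalue at most $\gamma$. It is a two-sided $\gamma$-HDX if all these walks also have smallest eigenvalue at least $-\gamma$.
\end{definition}

In a one-sided $\gamma$-HDX, every face $s$ and every $f:V\to\mathbb R$ satisfy
\begin{equation}\label{eq:link}
\sum_{u,v}\pi_s(u)\pi_{s+u}(v)f(u)f(v)\le\Big(\sum_v\pi_s(v)f(v)\Big)^2+\gamma\sum_v\pi_s(v)f(v)^2 .
\end{equation}
For $|s|\ge k-1$ this is trivial, since the left side is zero.

\subsection{Constraint Satisfaction Problems}

An instance of MAX $k$-CSP consists of a weighted complex $(X,\Pi_k)$ and a function $\cC_a:[q]^a\to[0,1]$ for each $a\in X(k)$. Ordinary constraints are $\{0,1\}$-valued, and fractional values allow several constraints on one face. The value of $y\in[q]^V$ is $\E_{a\sim\Pi_k}\cC_a(y_a)$, and $\OPT$ is the largest value.

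\subsection{Sum-of-Squares Proofs and Relaxations}

Let $\Sigma$ be a finite alphabet. A function on $\Sigma^V$ is a \emph{$d$-junta} if it depends on at most $d$ coordinates. It has \emph{degree at most $d$} if it is a linear combination of $d$-juntas. We write $f\preceq_d g$ if $g-f$ is a sum of squares of functions of degree at most $d$. We say that $f$ is \emph{$B$-bounded in degree $d$} if $\deg f\le d$ and $-B\preceq_d f\preceq_d B$. We use the following rules freely.
\begin{enumerate}
\item A nonnegative $d$-junta is $\succeq_d0$, because its square root is a $d$-junta. The cone $\{f:f\succeq_d0\}$ is closed, so these inequalities can be integrated.
\item If $f\succeq_d0$ and $g\succeq_{d'}0$, then $fg\succeq_{d+d'}0$.
\item If $f$ is $B$-bounded in degree $d$ and $g$ is $B'$-bounded in degree $d'$, then $fg$ is $BB'$-bounded in degree $d+d'$. Indeed, $2(BB'\pm fg)=(B+f)(B'\pm g)+(B-f)(B'\mp g)$.
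\item Let $e_j(x):=\sum_{i\le j}x^i/i!$. The polynomial $e_{2m}$ is positive on $\mathbb R$, so it is a sum of squares. Hence $e_{2m}(f)\succeq_{md}0$ when $\deg f\le d$.
\end{enumerate}

A \emph{level-$d$ pseudo-expectation} is a linear functional $\pE$ on functions of degree at most $2d$, such that $\pE1=1$ and $\pE f\ge0$ whenever $f\succeq_d0$. The level-$d$ relaxation maximizes $\pE\,\E_a\cC_a(y_a)$. Its value $\SDP$ is at least $\OPT$. It can be solved in time $(q|V|)^{O(d)}$ times a polynomial in the input size, up to an exponentially small error that we ignore.

A level-$d$ pseudo-expectation gives consistent \emph{local distributions} $\mu_S$ on $\Sigma^S$ for $|S|\le d$. Conditioning on the values of $t$ variables gives a pseudo-expectation of level $d-t$. Also, $\pE\otimes\pE$ is a level-$d$ pseudo-expectation over the alphabet $\Sigma^2$, since a Kronecker product of PSD matrices is PSD.

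We write $p_v:=\mu_{\{v\}}$ and $p_S:=\prod_{v\in S}p_v$. For a tuple $U$ of $N$ vertices, possibly with repetitions, $\mu_U$ and $p_U$ are the corresponding joint and product laws on $\Sigma^N$. For nonnegative vectors, the Hellinger distance is $d_H(\mu,p):=\|\sqrt\mu-\sqrt p\|_2$. It satisfies
\begin{equation}\label{eq:hell}
d_H(\mu,p)^2\le\|\mu-p\|_1\qquad\text{and}\qquad d_H(\mu,p)^2\le\sum_x\frac{(\mu(x)-p(x))^2}{p(x)} .
\end{equation}

\section{Proof Overview: Approximating Boolean CSPs}

This section is informal. Let $q=2$, and suppose that all marginals $p_v$ are uniform. Take two independent copies $y,y'$ of the SoS solution and put $z_v=2\cdot\mathbf 1[y_v=y'_v]$. Then
\[
1+\E_a\chi^2(\mu_a\,\|\,p_a)=(\pE\otimes\pE)\Big[\E_a\prod_{v\in a}z_v\Big].
\]
We want the right side to be $1+O(\gamma k^2)$. After conditioning, the average of $z_v$ over all vertices is close to $1$. So the task is to show that a product over a random face is not much larger than a product over $k$ independent vertices.

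\paragraph{Log-concavity.}
Give each vertex the weight $w_v\approx2kz_v$, and sum the products of weights over faces of \emph{all} sizes. The factor $2k$ makes the top faces carry half of this partition function $Z$. A walk that inserts $v$ at rate $\pi_s(v)w_v$ and deletes each vertex at rate $1$ has spectral gap at least $1-\gamma\max_vw_v$. A weighted form of this bound says that $\log Z$ is concave in the variables $-\log(1-\gamma w_v)$. We compare $\log Z$ with its tangent at constant weights, where $Z$ is known. The change of variables costs about $\gamma\E_vw_v^2=O(\gamma k^2q)$.

\paragraph{Avoiding division.}
The concavity argument uses expectations under the weighted measure. These involve $1/Z$, so an SoS proof cannot use them. We replace them by expectations after $T$ steps of the walk, which are polynomials of degree about $T$. The mixing of the walk has an SoS proof, and exponentially small errors are harmless.

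\paragraph{Removing rare events.}
Conditioning makes the average of $z_v$ close to $1$ only with high probability, and a rare event could contribute $2^k$. Before taking two copies, we therefore discard a small part of the solution. What remains is dominated by a product distribution on a large random sample of vertices, and this gives exponential tails.

\section{Walks}\label{sec:walks}

In this section and the next, $X$ is a one-sided $\gamma$-HDX with $\gamma\le1/(4k)$, and $\Gamma:=1/\gamma$. For each vertex $v$, the \emph{weight} $w_v$ is a function of the coordinate $y_v\in\Sigma$ with values in $[\gamma,\Gamma/2]$. The letters $F,G,H$ denote families, indexed by the faces $s\in X$, of functions on $\Sigma^V$. The degree of a family is the largest degree of a member.

\subsection{The Add--Delete Walk}

Define
\[
\nu(s):=\frac{\Pi_{|s|}(s)}{|s|!}\prod_{v\in s}w_v,\qquad \ip FG:=\sum_{s\in X}\nu(s)F(s)G(s),\qquad Z:=\ip11 ,
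\]
and $\|F\|^2:=\ip FF$. Each $\nu(s)$ is a nonnegative $k$-junta, and $Z$ is $e^\Gamma$-bounded in degree $k$. The definition of $\pi_s$ gives
\begin{equation}\label{eq:rev}
\nu(s+v)=\nu(s)\,\pi_s(v)\,w_v .
\end{equation}
Put $\partial_vG(s):=G(s+v)-G(s)$. A sum over $(s,v)$ or $(s,u,v)$ ranges over distinct vertices outside $s$ that form a face together with $s$. The generator of the walk and its Dirichlet form are
\begin{align*}
\Lap G(s)&:=\sum_{v\in s}\partial_vG(s-v)-\sum_v\pi_s(v)w_v\,\partial_vG(s),\\
\cE(F,G)&:=\sum_{s,v}\nu(s+v)\,\partial_vF(s)\,\partial_vG(s).
\end{align*}
By \eqref{eq:rev}, $\ip F{\Lap G}=\cE(F,G)$. We abbreviate $\cE(G):=\cE(G,G)$.

\begin{lemma}[Bochner inequality]\label{lem:bochner}
If $G$ has degree at most $d$, then
\[
\|\Lap G\|^2\succeq_{O(d+k)}\sum_{s,v}\nu(s+v)(1-\gamma w_v)(\partial_vG(s))^2 .
\]
\end{lemma}

\begin{proof}
Write $\Lap G=G_1-G_2$ for the two sums in its definition. For a triple $(s,u,v)$, put $g_u=\partial_uG(s)$, $g_v=\partial_vG(s)$ and $\Delta=\partial_u\partial_vG(s)$. Then $\partial_uG(s+v)=g_u+\Delta$ and $\partial_vG(s+u)=g_v+\Delta$. Expanding and using \eqref{eq:rev},
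\begin{align*}
\|G_1\|^2&=\cE(G)+\sum_{s,u,v}\nu(s+u+v)(g_u+\Delta)(g_v+\Delta),\\
2\ip{G_1}{G_2}&=\sum_{s,u,v}\nu(s+u+v)\big[g_u(g_v+\Delta)+g_v(g_u+\Delta)\big].
\end{align*}
Subtracting the second summand from the first leaves $\Delta^2-g_ug_v$. Put $f_s(v)=w_v\,\partial_vG(s)$ and use \eqref{eq:rev} twice more. This gives
\begin{multline*}
\|\Lap G\|^2=\cE(G)+\sum_{s,u,v}\nu(s+u+v)\Delta^2\\
+\sum_s\nu(s)\Big[\Big(\sum_v\pi_s(v)f_s(v)\Big)^2-\sum_{u,v}\pi_s(u)\pi_{s+u}(v)f_s(u)f_s(v)\Big].
\end{multline*}
The difference between the two sides of \eqref{eq:link} is a PSD quadratic form with constant coefficients, so it is a sum of squares of linear forms. Hence the bracket is $\succeq_{d+1}-\gamma\sum_v\pi_s(v)f_s(v)^2$. The lemma follows, since $\nu(s)\pi_s(v)f_s(v)^2=\nu(s+v)w_v(\partial_vG(s))^2$.
\end{proof}

\subsection{Certifying That the Walk Mixes}

Let $\Walk:=\mathsf I-\Lap/(2\Gamma)$. The total rate at $s$ satisfies
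\begin{equation}\label{eq:rate}
|s|+\sum_v\pi_s(v)w_v\preceq_1k+\Gamma/2\le\Gamma .
\end{equation}
So the entries of $\Walk$ have degree at most $1$, they are all $\succeq_10$, and each row sums to $1$.

\begin{lemma}\label{lem:mix}
Suppose that every $F(s)$ is $B$-bounded in degree $k$, and let $H=\Walk^TF$. Then every $H(s)$ is $B$-bounded in degree $T+k$, and $\ip H1=\ip F1$. Moreover, in degree $O(T+k)$,
\begin{align}
\|F\|^2&\preceq\|H\|^2+\sum_{s,v}\nu(s+v)\frac{(\partial_vF(s))^2}{1-\gamma w_v},\label{eq:BL}\\
\|H-H(\varnothing)\|^2&\preceq2k\Gamma B^2e^{2\Gamma}e^{-T/(4\Gamma)}.\label{eq:decay}
\end{align}
\end{lemma}

\begin{proof}
Boundedness follows from $B\pm H=\Walk^T(B\pm F)$. Next, $H=F-\Lap G$ for $G=\frac1{2\Gamma}\sum_{i<T}\Walk^iF$. Hence $\ip H1=\ip F1$, and Lemma~\ref{lem:bochner} gives
\[
\|F\|^2-\|H\|^2=2\cE(F,G)-\|\Lap G\|^2\preceq\sum_{s,v}\nu(s+v)\big[2\,\partial_vF\,\partial_vG-(1-\gamma w_v)(\partial_vG)^2\big].
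\]
The bracket equals $\big[(\partial_vF)^2-(\partial_vF-(1-\gamma w_v)\partial_vG)^2\big]/(1-\gamma w_v)$. Since $1/(1-\gamma w_v)$ is a positive $1$-junta, this proves \eqref{eq:BL}.

For \eqref{eq:decay}, let $G$ now be any family of degree at most $T+k+1$. From $(a-b)^2\preceq2a^2+2b^2$, \eqref{eq:rev} and \eqref{eq:rate}, we get $\cE(G)\preceq2\Gamma\|G\|^2$. Lemma~\ref{lem:bochner} gives $\|\Lap G\|^2\succeq\cE(G)/2$. Therefore, if $G$ has degree at most $T+k$,
\[
\cE(\Walk G)=\cE(G)-\frac{\|\Lap G\|^2}{\Gamma}+\frac{\cE(\Lap G)}{4\Gamma^2}\preceq\cE(G)-\frac{\|\Lap G\|^2}{2\Gamma}\preceq\Big(1-\frac1{4\Gamma}\Big)\cE(G).
\]
Iterating, $\cE(H)\preceq e^{-T/(4\Gamma)}\cE(F)\preceq2\Gamma B^2e^\Gamma e^{-T/(4\Gamma)}$.

It remains to show that $\|H-H(\varnothing)\|^2\preceq ke^\Gamma\cE(H)$. Let $(v_1,\dots,v_k)$ be a random ordered face. Put $s_i=\{v_1,\dots,v_i\}$, $x_i=H(s_i)-H(s_{i-1})$ and $W_i=\prod_{v\in s_i}w_v$. Then
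\[
\|H-H(\varnothing)\|^2=\sum_{j=1}^k\frac{\E[W_j(x_1+\dots+x_j)^2]}{j!},\qquad\cE(H)=\sum_{i=1}^k\frac{\E[W_ix_i^2]}{(i-1)!}.
\]
Now use $(x_1+\dots+x_j)^2\preceq k\sum_{i\le j}x_i^2$, $W_j\preceq_k\Gamma^{j-i}W_i$ and $j!\ge(i-1)!\,(j-i)!$, and sum over $j\ge i$.
\end{proof}

\section{Sum-of-Squares Analysis of the Partition Function}\label{sec:sos}

Keep the assumptions of Section~\ref{sec:walks}, and define
\[
\lambda:=2k,\qquad\varphi_v:=\Gamma\ln\frac{1-\gamma\lambda}{1-\gamma w_v},\qquad\kappa:=\frac{(1-\gamma\lambda)\,e_{k-1}(\lambda)}{e_k(\lambda)}\in(0,1).
\]
Both $1-\gamma\lambda$ and $1-\gamma w_v$ lie in $[1/2,1]$, so $|\varphi_v|\le\Gamma$. Let $N:=\lceil\Gamma^3\rceil$. For a tuple $U\in V^N$, let $\varphi_U$ be the average of $\varphi_v$ over its entries. A \emph{random} tuple has independent entries with law $\Pi_1$.

\begin{theorem}[Partition function bound]\label{thm:sos}
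$\displaystyle Z\preceq_{O(\Gamma^7)}e_k(\lambda)\,\E_U\exp(\kappa\varphi_U)+\gamma$.
\end{theorem}

Set $B:=\Gamma^3\ge512$ and $m:=\lceil4B\rceil$, so that
\begin{equation}\label{eq:tail}
B^{2m}/(2m)!\le(eB/2m)^{2m}\le e^{-8B}.
\end{equation}
We first show how to integrate a differential inequality inside the proof system. Primes denote derivatives in $t$.

\begin{lemma}[Gr\"onwall's inequality]\label{lem:gron}
Let $x_t$ and $b_t$ be functions on $\Sigma^V$ that depend smoothly on $t\in[0,1]$. Suppose that $x_t$ is $e^B$-bounded and $b_t$ is $B$-bounded in degree $d$. Suppose also that $x'_t\preceq_{d'}b_tx_t+\delta$ for a constant $\delta\ge0$. Then for all $t_1\in[0,1]$,
\[
x_{t_1}\preceq_{O(d'+md)}e_{2m}\Big(\int_0^{t_1}b_t\,dt\Big)\,x_0+\delta e^B+e^{-6B}.
\]
\end{lemma}

\begin{proof}
Let $g_t=\int_t^{t_1}b$ and $J_t=e_{2m}(g_t)$. Then $g_t$ is $B$-bounded, and $J_t$ is an $e^B$-bounded sum of squares. By \eqref{eq:tail},
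\[
(Jx)'=J\,(x'-bx)+b\,x\,\frac{g^{2m}}{(2m)!}\preceq\delta e^B+Be^Be^{-8B}\le\delta e^B+e^{-6B}.
\]
Integrate from $0$ to $t_1$, and use $J_{t_1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sos}]
Define $w_v(t)$ for $t\in[0,1]$ by
\[
1-\gamma w_v(t)=(1-\gamma\lambda)\,e^{-\gamma t\varphi_v}.
\]
This moves monotonically from $\lambda$ to $w_v$, so it stays in $[\gamma,\Gamma/2]$. It is a function of $y_v$. Thus Section~\ref{sec:walks} applies at every time $t$, and below $\nu$, $Z$, $\Walk$ and the inner product refer to the weights $w_v(t)$.

\emph{Derivatives.} Put
\[
h_v:=\frac{w_v'}{w_v}=\varphi_v\Big(\frac1{w_v}-\gamma\Big),\qquad F(s):=\sum_{v\in s}h_v .
\]
Then $|h_v|\le\Gamma^2$, so $F(s)$ is $B$-bounded in degree $k$. We have $\nu'=\nu F$, $\partial_vF=h_v$ and $h_v'=-h_v^2/(1-\gamma w_v)$. Hence
\[
Z'=\ip F1,\qquad Z''=\|F\|^2-\sum_{s,v}\nu(s+v)\frac{(\partial_vF(s))^2}{1-\gamma w_v}.
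\]
At $t=0$ all weights equal $\lambda$. So $Z(0)=e_k(\lambda)$ and
\[
Z'(0)=\sum_{j\le k}\frac{\lambda^j}{j!}\,j\,\E_{v\sim\Pi_1}h_v(0)=b^*Z(0),\qquad\text{where }b^*:=\kappa\E_{v\sim\Pi_1}\varphi_v .
\]
The function $b^*$ is $\Gamma$-bounded in degree $1$ and does not depend on $t$.

\emph{A differential inequality.} Let $\xi=e^{-7B}$, $H=\Walk^TF$ and $b=H(\varnothing)$. Choose $T=O(\Gamma^4)$ so that the right side of \eqref{eq:decay} is at most $\xi^2$. Lemma~\ref{lem:mix} gives $Z'=\ip H1$ and $Z''\preceq\|H\|^2$. So $x:=Z'-b^*Z$ satisfies, in degree $O(\Gamma^4)$,
\begin{align*}
x'-bx&\preceq\|H\|^2-(b+b^*)\ip H1+bb^*\ip11=\ip{H-b}{H-b^*}\\
&\preceq\xi^{-1}\|H-b\|^2+\xi\|H-b^*\|^2\preceq\xi\,(1+4B^2e^\Gamma)\le e^{-6B}.
\end{align*}

\emph{Integration.} Both $x$ and $Z$ are $e^B$-bounded in degree $O(k)$, and $x_0=0$. Lemma~\ref{lem:gron} gives $x_t\preceq e^{-4B}$ for all $t$, in degree $O(\Gamma^7)$. That is, $Z'\preceq b^*Z+e^{-4B}$. A second application of the lemma gives
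\[
Z(1)\preceq_{O(\Gamma^7)}e_k(\lambda)\,e_{2m}(b^*)+2e^{-3B}.
\]

\emph{Sampling.} Put $\Delta_U=\kappa\varphi_U-b^*$, so that $\E_U\Delta_U=0$. By Taylor's formula,
\[
e_{2m}(\kappa\varphi_U)-e_{2m}(b^*)-e_{2m-1}(b^*)\Delta_U=\Delta_U^2\int_0^1(1-\theta)\,e_{2m-2}(b^*+\theta\Delta_U)\,d\theta\succeq_m0 .
\]
Averaging gives $e_{2m}(b^*)\preceq_m\E_Ue_{2m}(\kappa\varphi_U)$. Finally, \eqref{eq:tail} shows that $e_{2m}(\kappa\varphi_U)\le\exp(\kappa\varphi_U)+e^{-7B}$ pointwise. Both sides are $N$-juntas, so this also holds with $\preceq_N$. The total additive error is $e_k(\lambda)e^{-7B}+2e^{-3B}\le\gamma$.
\end{proof}

\section{Approximating Max-$k$-CSP}

Assume $\eta=\gamma k^2q\le1$. Then $\gamma\le1/(4k)$ and $\gamma\le\eta/8$, so the notation and results of Section~\ref{sec:sos} apply.

\begin{algo}[Propagation rounding]\label{alg}
The input is a pseudo-expectation over $[q]^V$. Let $t=\lceil\Gamma^9\rceil$.
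\begin{enumerate}
\item Choose $i\in\{0,\dots,t-1\}$ uniformly, and draw $i$ independent vertices from $\Pi_1$.
\item Sample their values from the local distribution, and condition on these values.
\item Assign every variable independently from its conditioned marginal.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:corr}
Let $X$ be a one-sided $\gamma$-HDX with $\eta\le1$. Run Algorithm~\ref{alg} on a pseudo-expectation of level at least $C\Gamma^9$, and let $\mu_a$ and $p_a$ refer to the conditioned pseudo-expectation. Then
\[
\E\;\E_{a\sim\Pi_k}d_H(\mu_a,p_a)^2=O(\eta),
\]
where the outer expectation is over the conditioning.
\end{theorem}

The main theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm on an optimal solution. Consider the seminorm
\[
|||f|||^2:=\E\;\E_a\sum_{x\in[q]^a}(1-\cC_a(x))\,f_a(x)^2 .
\]
Conditioning preserves the objective in expectation, so $|||\sqrt\mu\,|||^2=1-\SDP\le1-\OPT$. Also $|||\sqrt p\,|||^2=1-\ALG$. Theorem~\ref{thm:corr} gives $|||\sqrt p-\sqrt\mu\,|||^2=O(\eta)$. Now apply the triangle inequality.
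\end{proof}

\subsection{Breaking Correlations: Proof of Theorem~\ref{thm:corr}}

The \emph{global correlation} of a pseudo-expectation is
\[
\tau:=\E_U\tfrac12\|\mu_U-p_U\|_1 ,
\]
where $U$ is a random tuple of $N=\lceil\Gamma^3\rceil$ vertices. Theorem~\ref{thm:corr} is the combination of the next two lemmas.

\begin{lemma}\label{lem:global}
After the conditioning in Algorithm~\ref{alg}, $\E\tau\le\gamma$.
\end{lemma}

\begin{proof}
Let $u_1,u_2,\dots$ be independent with law $\Pi_1$. For $i<t+N$, let $h_i$ be the expected conditional entropy of $y_{u_{i+1}}$ given $y_{u_1},\dots,y_{u_i}$, computed in the local distribution. Then $0\le h_i\le\ln q$. By the chain rule, conditioning on $i$ vertices gives
\[
\E\,\mathrm{KL}(\mu_U\|p_U)=\sum_{j<N}(h_i-h_{i+j}).
\]
Averaging over $i<t$ telescopes, and gives at most $N^2\ln q/(2t)$. By Pinsker's inequality, $(\E\tau)^2\le N^2\ln q/(4t)$. This is at most $\gamma^2$, because $N\le2\Gamma^3$ and $\ln q\le\Gamma$.
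\end{proof}

\begin{lemma}\label{lem:local}
Every pseudo-expectation of level at least $C\Gamma^7$ satisfies $\E_ad_H(\mu_a,p_a)^2=O(\eta+\tau)$.
\end{lemma}

\begin{proof}
\emph{Truncation.} Let $\zeta_U(y):=\min\{1,\,p_U(y_U)/\mu_U(y_U)\}$, with value $1$ where $\mu_U$ vanishes. This is an $N$-junta with values in $[0,1]$, and $\zeta_U\mu_U\le p_U$. Its mass $\theta_U:=\pE\zeta_U$ satisfies $\E_U\theta_U=1-\tau$. For functions $f_U$ of two assignments, define
\[
\cA[f]:=\E_U(\pE\otimes\pE)\big[\zeta_U(y)\,\zeta_U(y')\,f_U(y,y')\big].
\]
Then $\cA[1]\le1$. If $C$ is large enough, $\cA$ respects all the SoS inequalities used below.

\emph{The weights.} Over the alphabet $\Sigma=[q]^2$, define
\[
r_v(x):=p_v(x)+8k\gamma,\qquad z_v:=\frac{\mathbf 1[y_v=y'_v]}{r_v(y_v)},\qquad w_v:=\lambda z_v+\gamma .
\]
Then $\gamma\le w_v\le\Gamma/4+\gamma\le\Gamma/2$, so Theorem~\ref{thm:sos} applies. If $y_v$ and $y_v'$ are independent with law $p_v$, then
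\[
\E z_v=\sum_x\frac{p_v(x)^2}{r_v(x)}\le1,\qquad\E z_v^2=\sum_x\frac{p_v(x)^2}{r_v(x)^2}\le q .
\]
From $\ln x\le x-1$ we get $\varphi_v\le(w_v-\lambda)/(1-\gamma w_v)\le w_v-\lambda+2\gamma w_v^2$. Hence, under the same law,
\begin{equation}\label{eq:phi}
\E\varphi_v\le\gamma+4\gamma(\lambda^2q+\gamma^2)\le17\eta .
\end{equation}

\emph{An upper bound on $\cA[Z]$.} Let $U'$ be a random tuple independent of $U$. Pointwise,
\[
\exp(\kappa\varphi_{U'})\le\tfrac12\exp\big(2\kappa(\varphi_{U'}-\varphi_U)\big)+\tfrac12\exp(2\kappa\varphi_U).
\]
All functions here depend only on the coordinates in $U$ and $U'$, where the local distributions are true distributions.

For the first term, bound $\zeta_U$ by $1$. Condition on the $N$ unordered pairs $\{U_i,U'_i\}$ and on the values of their vertices. The order within each pair is still a fair coin, independently for each $i$. So the exponent is a sum of $N$ terms with independent random signs, each of size at most $4\Gamma/N$. Its exponential has mean at most $\exp(8\Gamma^2/N)\le e^{8\gamma}$.

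For the second term, use $\zeta_U\mu_U\le p_U$ in both copies. Under $p_U\otimes p_U$, with $U$ random, the $N$ terms of $\varphi_U$ are independent. Hoeffding's lemma and \eqref{eq:phi} bound the mean by $\exp(34\eta+2\Gamma^2/N)$.

Theorem~\ref{thm:sos} now gives
\begin{equation}\label{eq:AZ}
\cA[Z]\le e_k(\lambda)\,(1+O(\eta)).
\end{equation}

\emph{Extracting the top level.} For a face $s$, put $r_s:=\prod_{v\in s}r_v$ and $\mu^U_s(x):=\pE[\zeta_U\mathbf 1[y_s=x]]$. Then $0\le\mu_s^U\le\mu_s$, and $\mu_s^U$ has total mass $\theta_U$. The total mass of $r_s$ is at most $(1+8kq\gamma)^k\le e^{8\eta}$. Define
\[
c_j:=\cA\Big[\E_{s\sim\Pi_j}\prod_{v\in s}z_v\Big]=\E_U\E_{s\sim\Pi_j}\sum_x\frac{\mu_s^U(x)^2}{r_s(x)} .
\]
By Cauchy--Schwarz, $c_j\ge e^{-8\eta}\E_U\theta_U^2\ge1-8\eta-2\tau$ for every $j\le k$.

Let $\alpha_j:=\lambda^j/(j!\,e_k(\lambda))$. These numbers sum to $1$. They satisfy $\alpha_{j-1}\le\alpha_j/2$, so $\alpha_k\ge1/2$. Since $w_v\ge\lambda z_v\ge0$, inequality \eqref{eq:AZ} implies $\sum_j\alpha_jc_j\le1+O(\eta)$. Together with the lower bounds on the other $c_j$, this gives
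\[
c_k\le1+O(\eta+\tau).
\]

\emph{Conclusion.} Apply \eqref{eq:hell} three times, averaging over $U$ and $a$:
\begin{align*}
\E d_H(\mu_a,\mu_a^U)^2&\le\tau,\\
\E d_H(\mu_a^U,r_a)^2&\le c_k-2(1-\tau)+e^{8\eta},\\
\E d_H(r_a,p_a)^2&\le e^{8\eta}-1 .
\end{align*}
The last line uses $r_a\ge p_a$. Each right side is $O(\eta+\tau)$, and the triangle inequality finishes the proof.
\end{proof}

\section{Lower Bounds}

All three parts of Theorem~\ref{thm:lower} plant the edges of a graph inside a dense complex.

\subsection{Planting a Graph in a Complex}

Take a weighted graph on a set $W$, with loops allowed. We view it as a symmetric distribution on $W^2$ with marginal $\omega$ and density $K$ with respect to $\omega\otimes\omega$. Thus $\E_{v\sim\omega}K(u,v)=1$ for every $u$. Fix $0<\rho\le1/k^2$ and an integer $R\ge k$. Sample a face on the vertex set $W\times[R]$ as follows.
\begin{enumerate}
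\item Choose a matching $M$ of $[k]$ with probability proportional to $\rho^{|M|}$. In the \emph{single planting}, only matchings with at most one edge are allowed. In the \emph{full planting}, all matchings are allowed.
\item For each $ij\in M$, let $(x_i,x_j)$ be a random edge of the graph. Draw the other $x_i$ from $\omega$. All these choices are independent.
\item Choose distinct uniformly random tags $t_1,\dots,t_k\in[R]$, and output $\{(x_i,t_i):i\in[k]\}$.
\end{enumerate}
In both cases,
\[
\beta:=\Pr[M\ne\varnothing]\ge\frac{\rho\binom k2}{1+\rho\binom k2}\ge\frac{\rho k^2}6 .
\]

\begin{lemma}\label{lem:plant}
Suppose that the graph has second eigenvalue at most $\sigma$, where $\sigma>0$. If $R\ge k+1/(\rho\sigma)$, the single planting is a one-sided $\rho\sigma$-HDX. For any graph, if $R\ge k+1/\rho$, the full planting is a two-sided $\rho$-HDX.
\end{lemma}

\begin{proof}
The link of a face of size $j\le k-2$ is a tensor product of two graphs. One is the complete graph on $R-j$ tags, whose nontrivial eigenvalues have absolute value at most $1/(R-k+1)$. The other is the law of $(u,v)=(x_{k-1},x_k)$ given $x_1,\dots,x_j$. It suffices to bound the nontrivial eigenvalues of the second graph. Below, expectations are with respect to $\omega$. For a density proportional to $D(u,v)$, the Rayleigh quotient of $f$ is
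\[
\frac{\E[D(u,v)f(u)f(v)]}{\E[D(u,v)f(u)^2]}.
\]

For the single planting, $D(u,v)=A+g(u)+g(v)+\rho K(u,v)$, with a constant $A\ge1$ and a function $g\ge0$. If $\E f=0$, the numerator is at most $\rho\sigma\E f^2$ and the denominator is at least $\E f^2$. The Courant--Fischer theorem gives the claim.

For the full planting, integrate out $x_{j+1},\dots,x_{k-2}$. Let $G$ be the complete graph on $[k-2]$, where the edge $il$ has weight $\rho K(x_i,x_l)$ if $i,l\le j$ and weight $\rho$ otherwise. Draw a matching of $G$ with probability proportional to the product of its weights. Let $m_i=m_i^G$ be the probability that $i$ is unmatched. Let $m_{il}$ be the probability that both $i$ and $l$ are unmatched, with $m_{ii}:=0$. Put $K_i(u)=K(u,x_i)$ for $i\le j$, and $K_i=1$ otherwise. Splitting according to the partners of $k-1$ and $k$ gives
\begin{align*}
D(u,v)&=1+\rho K(u,v)+\rho\sum_im_i\big(K_i(u)+K_i(v)\big)+\rho^2\sum_{i,l}m_{il}K_i(u)K_l(v)\\
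&=g(u)g(v)+\rho K(u,v)+\rho^2\sum_{i,l}(m_{il}-m_im_l)K_i(u)K_l(v),
\end{align*}
where $g=1+\rho\sum_im_iK_i$. The first line shows that $\E_vD(u,v)\ge g(u)$.

We use a standard property of weighted matchings: in any graph $G$,
\[
\sum_{l\ne i}|m_l^G-m_l^{G-i}|\le1-m_i^G .
\]
To prove it by induction, condition on the state of $i$. If $i$ is unmatched, the rest is distributed as in $G-i$, which contributes nothing. If $i$ is matched to $i'$, the rest is distributed as in $G-i-i'$. By induction, this contributes at most $m_{i'}^{G-i}+(1-m_{i'}^{G-i})=1$.

Since $m_{il}=m_im_l^{G-i}$ for $l\ne i$, it follows that $\sum_l|m_{il}-m_im_l|\le m_i(1-m_i)+m_i^2=m_i$. So the quadratic form of $D-g\otimes g$ has absolute value at most
\[
\rho\E f^2+\rho^2\sum_im_i\big(\E[K_if]\big)^2\le\rho\E f^2+\rho^2\sum_im_i\E[K_if^2]=\rho\E[gf^2].
\]
As $g\otimes g$ is PSD of rank one, all nontrivial eigenvalues lie in $[-\rho,\rho]$.
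\end{proof}

Now suppose that the edges between distinct vertices carry the constraints of a 2-CSP. In the \emph{planted instance}, a face is satisfied if every two of its vertices that lie over such an edge satisfy its constraint. If the 2-CSP is satisfiable, then so is the planted instance.

\begin{lemma}\label{lem:sound}
If every assignment to the 2-CSP violates edges of total weight at least $\delta$, and $R\ge2/\delta$, then the planted instance has $\OPT\le1-\delta\rho k^2/12$.
\end{lemma}

\begin{proof}
Fix an assignment to $W\times[R]$. Choosing an independent random tag for each $x\in W$ turns it into an assignment to $W$. So a random edge with independent tags is violated with probability at least $\delta$. With distinct tags, the probability is at least $\delta-1/R\ge\delta/2$. A random face has a planted edge with probability $\beta$.
\end{proof}

\subsection{Integrality Gap: Proof of Theorem~\ref{thm:lower}(a)}

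We use the following case of a theorem of Kothari, Mori, O'Donnell and Witmer. For the linear predicates used below, lower bounds of this type go back to Tulsiani \cite{Tul09}.

\begin{fact}[\cite{KMOW17}]\label{fact:kmow}
Fix $r\ge3$ and a predicate $P\subseteq\{0,1\}^r$ that supports a pairwise uniform distribution. On $n$ Boolean variables, draw $\lceil n\log^2n\rceil$ independent constraints. Each applies $P$ to a random tuple of $r$ distinct variables, with uniformly random negations. With probability $1-o(1)$, there is a pseudo-expectation of level $n/\polylog n$ whose local distributions satisfy every constraint with probability $1$.
\end{fact}

Let $2^\ell$ be the largest power of two that is at most $q$, and let $r=2^\ell-1\ge\max\{3,q/4\}$. Let $P$ be the Hadamard code, with coordinates indexed by the nonzero vectors of $\F_2^\ell$. The uniform distribution on $P$ is pairwise uniform. Draw an instance as in Fact~\ref{fact:kmow}, and let $W$ be its set of constraints.

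Define a 2-CSP on $W$. A label for $x\in W$ is one of its $2^\ell\le q$ satisfying assignments, and any extra letters repeat a label. To draw an edge, pick a uniform $x$, a uniform variable $i$ of $x$, and a uniform $x'$ containing $i$. Adjacent labels must agree on all common variables. We check three properties, each of which holds with probability $1-o(1)$.

\emph{Expansion.} The nonzero eigenvalues of this graph are those of the two-step walk on the Boolean variables. That walk has Rayleigh quotient
\[
\frac{\sum_{x\in W}\big(\sum_{i\in x}f_i\big)^2}{r\sum_i\deg(i)f_i^2}.
\]
Let $\bar d=r|W|/n$ be the average degree. By the Chernoff bound, all degrees are at least $\bar d/2$. On the subspace $\sum_if_i=0$, the numerator is a sum of independent PSD forms of norm at most $r$, and its expectation has norm at most $\bar d$. By the matrix Chernoff bound \cite{Tro12}, its norm exceeds $2\bar d$ with probability at most $n(e/4)^{\bar d/r}=o(1)$. So the second eigenvalue is at most $4/r\le16/q$.

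\emph{Soundness.} A uniformly random word has expected relative distance at least $1/6$ from $P$. To see this, note that it fails a random check on coordinates $\{\alpha,\alpha',\alpha+\alpha'\}$ with probability $1/2$, and that each of the three coordinates is uniform. By Hoeffding's inequality and a union bound, every assignment in $\{0,1\}^n$ is therefore at average relative distance at least $1/7$ from satisfying the constraints in $W$.

Given a labeling, assign each Boolean variable its most popular value among the labels. Given $i$, two random labels agree at $i$ with probability at most the frequency of that value. So edges of total weight at least $1/7$ are violated.

\emph{Completeness.} Label each $(x,t)\in W\times[R]$ by the values of the $r$ variables of $x$, using a default label if they violate $x$. Substituting these $r$-juntas into the pseudo-expectation of Fact~\ref{fact:kmow} gives a pseudo-expectation of level $n/\polylog n$. It satisfies every face of the planted instance with probability $1$.

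Now take the single planting with $\rho=\gamma q/16\le1/k^2$ and a large constant $R$. By Lemma~\ref{lem:plant} it is a one-sided $\gamma$-HDX. By Lemma~\ref{lem:sound} it has $\OPT\le1-c\eta$. It has $R\lceil n\log^2n\rceil$ variables, so the number of levels is as claimed.\qed

\subsection{NP-Hardness: Proof of Theorem~\ref{thm:lower}(b)}

By a theorem of Petrank \cite{Pet94}, there is a $\delta>0$ for which it is NP-hard to distinguish 3-colorable graphs from graphs in which every 3-coloring leaves a $\delta$ fraction of the edges monochromatic. Apply the full planting with $\rho=\gamma$ and a large constant $R$, reading any extra letters as the first color. For fixed $k$ and $\gamma$ this takes polynomial time. Lemmas~\ref{lem:plant} and~\ref{lem:sound} give the claim.\qed

\subsection{Limits of Propagation Rounding: Proof of Theorem~\ref{thm:lower}(c)}

The graph is a signed version of the noisy hypercube test \cite{KKMO07}. Let $2^\ell$ again be the largest power of two that is at most $q$. Identify $2^\ell$ of the letters with $\F_2^\ell$, and read the others as $0$. Let $\chi_\alpha$ denote the characters of $\F_2^\ell$. Put
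\[
\theta=\sqrt\eta/2,\qquad D=2q^t,\qquad W=(\F_2^\ell)^D .
\]
To draw an edge $(x,x')$, choose independent uniform nonzero $\alpha,\alpha'\in\F_2^\ell$ and a uniform sign $\xi$. Then draw the $D$ pairs $(x_i,x_i')$ independently, with density $1+\theta\xi\chi_\alpha(x_i)\chi_{\alpha'}(x_i')$.

For $S\subseteq[D]$, write $\chi_{\alpha,S}(x)=\prod_{i\in S}\chi_\alpha(x_i)$ and $\psi_S=\E_\alpha\chi_{\alpha,S}$. Then
\[
K(x,x')=\sum_{|S|\text{ even}}\theta^{|S|}\psi_S(x)\psi_S(x').
\]
For nonempty $S$, the functions $\psi_S$ are orthogonal, with mean zero and squared norm $1/(2^\ell-1)\le4/q$. So the second eigenvalue is at most $4\theta^2/q$. Hence the single planting with $\rho=1/k^2$ and large $R$ is a one-sided $\gamma$-HDX, and $\beta\ge1/6$.

Consider the following test of an assignment $y$. If $M=\varnothing$, accept. Otherwise, let $(x,j),(x',j')$ be the planted pair, and accept if $\chi_\alpha(y_{x,j})\chi_{\alpha'}(y_{x',j'})=\xi$. Let $\cC_a$ be the acceptance probability conditioned on the face being $a$. The value of $y$ is then $1-\beta/2+(\beta/2)A(y)$, where
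\[
A(y)=\sum_{|S|\text{ odd}}\theta^{|S|}\E_{j\ne j'}g_S(j)g_S(j'),\qquad g_S(j)=\E_{\alpha,x}\big[\chi_\alpha(y_{x,j})\chi_{\alpha,S}(x)\big].
\]
By Cauchy--Schwarz and Bessel's inequality,
\[
A\preceq_1\theta\,\E_j\sum_{|S|\text{ odd}}g_S(j)^2\preceq_1\theta .
\]
These are SoS inequalities because each difference is a PSD quadratic form in the $1$-juntas $\chi_\alpha(y_{x,j})$, whose squares equal $1$. Each of the $D$ assignments $y_{x,j}=x_i$ has $A=\theta$. So the uniform distribution over them is optimal at every level.

Conditioning on $t$ variables partitions $[D]$ into at most $q^t$ cells, and leaves $i$ uniform in one cell $I$. Independent rounding then gives $\E A=\theta/|I|$. Since $\E[1/|I|]\le q^t/D=1/2$, the expected loss is at least $\beta\theta/4\ge\sqrt\eta/48$.\qed

\end{document}
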